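# Exact Thresholds for Noisy Non-Adaptive Group Testing with Adversarial Priors and Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known sharp thresholds for noisy non-adaptive group testing assume that the defective set and the errors are both purely random. We drop these assumptions and derive thresholds that hold over all test designs. Consider $p$ items and at most $k=\Theta(p^\theta)$ defectives, drawn from an unknown prior that exceeds the uniform one by a factor of at most $e^b$. We assume $b\gg\log p$, and also $b=o(k)$ if $\theta\le\frac12$. Under memoryless noise with Chernoff information $C$, the optimal number of tests is asymptotically $kb/(\log 2)^2$ if $kb=O(p)$, and $p\log(kb/p)/C$ if $kb/p\to\infty$. In particular, handling every defective set takes $(2\theta-1)p\log p/C$ tests when $\theta>\frac12$. For $t$ adversarial errors and $p\le k^2$, the zero-error threshold is $\min\{(2t+1)p,k^2\}$ if $t=o(k)$, and $2etk$ if $t/k\to\infty$.

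## 1 Introduction

In group testing, a small set of defective items must be identified from pooled tests, each of which indicates whether its pool contains a defective. In the non-adaptive version, all pools are fixed in advance.

Chen and Scarlett [1] found the exact number of noisy tests needed by two standard random designs, assuming a uniformly random defective set and independent errors. A design that is published and reused may face neither condition. Infections can be correlated with the pools, and errors can be targeted. As noted in [1], precise constants have not been pursued for worst-case defective sets or adversarial errors.

This paper determines such constants, with converses for arbitrary designs. We treat a scale of models running from mildly non-uniform priors to the worst case, and then fully adversarial errors.

Two limitations should be stated at the outset. Our results exclude the uniform prior itself, so they do not settle the question in [1] of whether the threshold found there is optimal among all designs. Also, for $\theta<\frac12$ we only reduce the worst case to the classical noiseless problem, whose constant we do not determine.

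### 1.1 Problem Setup

There are $p$ items and $n$ tests. The defective set $S$ belongs to $\mathcal S=\{S\subseteq[p]:|S|\le k\}$, where $k=\Theta(p^\theta)$ and $\theta\in(0,1)$. The design $\mathbf X\in\{0,1\}^{n\times p}$ is deterministic. This loses no generality when the prior may depend on the realized design.

Let $A_j$ be the set of tests containing item $j$, and let $A(T)=\bigcup_{j\in T}A_j$. Test $i$ contains $w_i$ items, and is *individual* if $w_i=1$. A test is *private for $j$ relative to $T$* if it contains $j$ and no item of $T\setminus\{j\}$.

**Random noise.** Given $S$, the outcomes are independent. They have law $Q_1$ on $A(S)$ and law $Q_0$ elsewhere, where $Q_0\ne Q_1$ are fixed distributions on a finite alphabet with intersecting supports. Their Chernoff information is
$$C=-\inf_{0<s<1}\log\sum_y Q_0(y)^sQ_1(y)^{1-s}\in(0,\infty).$$
For the symmetric noise of [1] with flip probability $\rho$, we have $C=D(\frac12\|\rho)$.

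A prior $\mu$ on $\mathcal S$ has *deficiency at most $b$* if $\mu(S)\le e^b/|\mathcal S|$ for all $S$. The decoder does not know $\mu$, and its error probability is
$$P_e(b)=\max_{\mu\text{ of deficiency at most }b}\mathbb P[\widehat S\ne S].$$
Three cases illustrate the scale:

- The prior in [1] has deficiency $o(1)$.
- If an adversary places $m$ defectives and the other $k-m$ are uniform, the deficiency is at most $m\log p+o(1)$.
- At $b_{\max}=\log|\mathcal S|=\Theta(k\log p)$, the quantity $P_e(b)$ is the worst-case error probability over $S$.

**Adversarial noise.** The outcomes are binary and up to $t$ of them are flipped arbitrarily. Let $n_{\rm adv}$ be the least number of tests that allows recovery of every $S\in\mathcal S$ under all such flips. We write $z=2t+1$.

A design is *$(d,z)$-disjunct* if $|A_j\setminus A(T)|\ge z$ whenever $j\notin T$ and $|T|\le d$. Let $N(p,d)$ be the least number of tests in a $(d,1)$-disjunct design on $p$ items.

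**Note on notation.** Logarithms are natural, $D(\cdot\|\cdot)$ is the binary KL divergence, and limits are taken as $p\to\infty$.

### 1.2 Related Work

**Probabilistic group testing.** The noiseless threshold over all designs is due to Coja-Oghlan et al. [4]. With noise, [1] gives the thresholds of the Bernoulli and near-constant weight designs, and [2] attains the latter efficiently. These thresholds are $\Theta(k\log p)$; see [3] for a survey. Hintze et al. [5] solve the case of constant prevalence with an i.i.d. prior. Their work also features the Chernoff information and combines pooled with individual tests.

**Combinatorial group testing.** For $\theta<\frac12$, we have $N(p,k)=\Theta(k^2)$ [8, 9]. Erdős, Frankl and Füredi [10] conjectured that a $(d,1)$-disjunct design with fewer tests than items needs $(d+1)^2$ tests. After progress in [11, 12], the asymptotic form was proved by Huang and Liu [13] and the exact form by Hu and Zhang [14]. These results concern noiseless tests.

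Error-tolerant disjunct designs are studied in [15, 16, 17]. An averaging bound going back to [15] gives $n_{\rm adv}\ge(1-o(1))ezk$. The usual analysis of random designs matches this only when $t\gg k\log p$.

### 1.3 Overview of Our Results

**Threshold for random noise.** Assume that
$$b/\log p\to\infty,\qquad b\le b_{\max},\qquad\text{and }b=o(k)\text{ if }\theta\le\tfrac12.\tag{1.1}$$
Define
$$n^*=\begin{cases}\dfrac{kb}{(\log2)^2}&\text{if }kb=O(p)\quad\text{(Regime I)},\\[3mm]\dfrac{p\log(kb/p)}{C}&\text{if }kb/p\to\infty\quad\text{(Regime II)}.\end{cases}$$
Every parameter sequence has a subsequence in one of these regimes.

**Theorem 1.1** (Achievability for Random Noise). *Under (1.1), for any $\eta>0$ there is a design with $n\le(1+\eta)n^*$ and a polynomial-time decoder such that $P_e(b)\to0$.*

**Theorem 1.2** (Converse for Random Noise). *Under (1.1), suppose that $n\le(1-\eta)n^*$ for some $\eta>0$. Then for every design and decoder, $P_e(b)$ is bounded away from $0$ in Regime I, and $P_e(b)\to1$ in Regime II.*

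Taking $b=b_{\max}$ and $\theta>\frac12$ gives the worst-case threshold
$$n^*\sim\frac{(2\theta-1)\,p\log p}{C}.\tag{1.2}$$

**Threshold for adversarial noise.**

**Theorem 1.3** (Converse for Adversarial Noise). *For all integers $p\ge k\ge2$ and $t\ge0$,*
$$n_{\rm adv}\ge\min\Big\{zp,\ \frac{p\,(k-1+\sqrt z)^2}{p+k-1}\Big\}.$$
*In particular, $n_{\rm adv}=zp$ exactly whenever $p+k-1\le(k-1+\sqrt z)^2/z$.*

**Theorem 1.4** (Exact Thresholds for Adversarial Noise). *Suppose that $p\le(1+o(1))k^2$.*

1. *If $t=o(k)$, then $n_{\rm adv}\sim\min\{(2t+1)p,\,k^2\}$.*
2. *If $t/k\to\infty$, then $n_{\rm adv}\sim 2etk$.*
3. *If $z/k\to\zeta\in(0,\infty)$, then*
$$\max\{1,e\zeta\}-o(1)\le \frac{n_{\rm adv}}{k^2}\le\min_{\lambda\in\mathbb N}\frac{(\lambda+\zeta)^2}{\lambda}+o(1).$$

The case $t=0$ of part 1 is the result of [13]. The two bounds in part 3 differ by a factor of at most $1.88$.

**The worst case for $\theta\le\frac12$.**

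**Theorem 1.5** (Worst-Case Defective Sets, Sparse Regime). *Consider random noise with $b=b_{\max}$.*

1. *If $(1-o(1))p\le k^2=O(p)$, then $(1+o(1))k^2$ tests suffice for $P_e(b)\to0$, and $(1-o(1))k^2$ are necessary.*
2. *If $\theta<\frac12$, then $P_e(b)<\frac12$ requires $n\ge N(p,k-1)$. Conversely, $P_e(b)\to0$ is achievable with $N(2p,k')+o(k^2)$ tests for some $k'=k+O(\log^2p)$.*

**Discussion.** For $b=p^\beta$ with $0<\beta<\theta$, there is a phase transition at $\theta+\beta=1$. Below it, the threshold does not depend on the channel, so noise is free to first order. Above it, the threshold depends on $b$ only logarithmically and is governed by $C$.

Without noise, pooling is useless in the worst case when $\theta>\frac12$. With noise, (1.2) shows that it helps. Individual testing alone needs at least $(1-o(1))\theta p\log p/C$ tests, as one sees by making each of the $k$ least-tested items defective with probability $\frac12$. Adding $O(p)$ pooled tests reduces the factor $\theta$ to $2\theta-1$.

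Under adversarial noise, repeating individual tests is optimal up to about $k^2/(2p)$ errors. From there on, further errors are asymptotically free as long as $t=o(k)$.

## 2 Outline of Converse Proofs

**Masking under random noise.** An item is masked when every pooled test containing it also contains another defective. By an argument from [6, 4, 7], a typical item is masked with probability at least about $\exp(-n(\log2)^2/k)$. A prior of deficiency $b$ can condition on any event of probability $e^{-b}$, so it can mask about $kb/n$ items at once.

In Regime I, a single masked item already causes failure. In Regime II, the masked items must be resolved by their individual tests alone. This takes $\log(kb/p)/C$ tests for nearly every item.

**Charging under adversarial noise.** Each test divides one unit of charge equally among its items, as in de Bruijn–Erdős-type counting. We show that an item with small charge can be almost covered by $k-1$ others. The covering items are chosen one at a time, each from the smallest test that remains. All items of that test are then withdrawn from consideration. The main step is that the charge gained by shrinking other tests is offset, on average, by the charge removed by covering them. This extends the Johnson bound for packings to arbitrary disjunct designs.

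## 3 Outline of Achievability Proofs

**Screening under random noise.** A first group of $O(k\Delta)$ tests determines all but $O(b/\Delta)$ items. It is a lossless-expander design of the kind used for list recovery [18, 16]. We decode it with thresholding steps in the style of noisy COMP and DD [19, 20]. A second group gives each undecided item enough private tests. This group is a constant-weight design in Regime I, and consists of individual tests in Regime II. Both groups are fixed in advance.

**Coset designs under adversarial noise.** For $t=o(k)$, the Kautz–Singleton design [8] suffices. For large $t/k$ it uses about $4zk$ tests, because an adversary can choose defectives that cover disjoint parts of an item. We force these parts to overlap as if they were independent. To do so, we group the points of an affine plane into cosets and place a fixed inner code on each coset. This lowers the constant from $4$ to $e$, however slowly $t/k$ grows.

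## 4 Conclusion

We have determined the optimal number of noisy non-adaptive tests, over all designs, for a wide range of adversarial priors and for most adversarial error budgets when $p\le k^2$. Three cases remain outside our results: deficiency $b=O(\log p)$, the constant when $t=\Theta(k)$, and the constant when $\theta<\frac12$ and $b=\Omega(k)$.

# Appendix

## A Roadmap of the Proofs

Appendices B and C prove Theorems 1.2 and 1.1. Appendices D and E prove Theorems 1.3 and 1.4, and Appendix F proves Theorem 1.5.

We use Harris's inequality [22], which states that increasing events are positively correlated under a product measure. We also use the following two lemmas.

**Lemma A.1** (Chernoff [21]). *Let $\beta_r=\frac12\sum_{\mathbf y}\min\{Q_0^{\otimes r}(\mathbf y),Q_1^{\otimes r}(\mathbf y)\}$ be the Bayes error for a fair bit observed $r$ times. Then $\beta_r$ is positive and non-increasing, and $\beta_r=e^{-(1+o(1))rC}$ as $r\to\infty$. The likelihood ratio test has error at most $2\beta_r\le e^{-rC}$ under each hypothesis.*

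**Lemma A.2.** *A $(k,z)$-disjunct design corrects $t$ errors. A design that corrects $t$ errors is $(k-1,z)$-disjunct.*

*Proof.* Correction is possible if and only if the sets $A(S)$, $S\in\mathcal S$, have pairwise Hamming distance at least $z$. For the first claim, consider an item in the symmetric difference of two defective sets. For the second, compare $T$ with $T\cup\{j\}$. ∎

## B Converse Analysis for Random Noise

We may assume $b=o(k)$. In Regime I, this follows from (1.1) and $kb=O(p)$. If $\theta>\frac12$ and $b>k/\log p$, we replace $b$ by $k/\log p$. This does not increase $P_e(b)$, and changes $n^*$ by a factor $1+o(1)$.

### B.1 Two lemmas

For $\pi\in(0,1)$, define
$$W_j(\pi)=-\sum_{i\in A_j:\,w_i\ge2}\log\big(1-(1-\pi)^{w_i-1}\big).$$

**Lemma B.1.** *We have $\sum_jW_j(\pi)\le n\big((\log2)^2/\pi+\log(1/\pi)\big)$.*

*Proof.* A test of size $w\ge2$ contributes $w\log\frac1{1-x}$, where $x=(1-\pi)^{w-1}$. We have $w\le1+\frac1\pi\log\frac1x$ and $1-x\ge\pi$. The claim follows since $\log x\log(1-x)\le(\log2)^2$ on $(0,1)$. ∎

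For disjoint sets of items $F$ and $L$, say that $F$ *masks* $L$ if every test with $w_i\ge2$ that meets $L$ also meets $F$.

**Lemma B.2.** *Fix $\epsilon,\gamma\in(0,1)$. Let $L$ consist of $\ell$ items, each having at most $r$ individual tests, where $\ell\log p=o(b)$. Let $R$ contain each item outside $L$ independently with probability $(1-\epsilon)k/p$. If $\mathbb P[R\text{ masks }L]\ge e^{-\gamma b}$, then for large $p$,*
$$P_e(b)\ge1-(1-\beta_r)^\ell.$$

*Proof.* Let $\mathcal F$ be the family of $(k-\ell)$-subsets of $[p]\setminus L$ that mask $L$. Since $\ell=o(k)$, we have $\mathbb P[|R|>k-\ell]=e^{-\Omega(k)}$. When $|R|\le k-\ell$, we can extend $R$ to a uniformly random $(k-\ell)$-set, and this preserves masking. Since $b=o(k)$,
$$|\mathcal F|\ge\tfrac12e^{-\gamma b}\binom{p-\ell}{k-\ell}.$$

Let $S=F\cup B$, where $F\in\mathcal F$ and $B\subseteq L$ are uniform and independent. We have $|\mathcal S|\le2\binom pk\le2p^\ell\binom{p-\ell}{k-\ell}$. Hence every set has probability at most $4p^\ell e^{\gamma b}/|\mathcal S|$, which is at most $e^b/|\mathcal S|$ for large $p$.

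Now reveal $F$ to the decoder. Only the individual tests of items in $L$ depend on $B$. The decoder must therefore guess $\ell$ independent fair bits, each observed at most $r$ times. It succeeds with probability at most $(1-\beta_r)^\ell$. ∎

### B.2 Regime I

Here $n\le Kp$ for some constant $K$. Fix a small $\epsilon>0$, and set $r=\lceil K/\epsilon\rceil$ and $\pi=(1-\epsilon)k/p$. At least $(1-\epsilon)p$ items have at most $r$ individual tests. By Lemma B.1, one such item $j$ satisfies
$$W_j(\pi)\le\frac{(1+o(1))\,n(\log2)^2}{(1-\epsilon)^2k}\le\Big(1-\frac\eta2\Big)b,$$
provided that $\epsilon$ is small enough. By Harris's inequality, $R$ masks $\{j\}$ with probability at least $e^{-W_j(\pi)}$. Lemma B.2 gives $P_e(b)\ge\beta_r$, which is a positive constant.

### B.3 Regime II

Let $\kappa=kb/p$ and $\pi=k/(2p)$. Define $\pi'$ by $(1-\pi')^2=1-\pi$, so that $\pi'\ge k/(4p)$. Set $r=\lfloor(1-\eta/2)n^*/p\rfloor$.

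**Choosing candidates.** At least $\eta p/2$ items have at most $r$ individual tests. Lemma B.1 gives $\sum_jW_j(\pi')\le4pn^*/k$ for large $p$. Hence there is a set $J$ of at least $\eta p/4$ items, each having at most $r$ individual tests and satisfying
$$W_j(\pi')\le\frac{16n^*}{\eta k}.$$

**Separating the candidates.** Let $L_0$ contain each item of $J$ independently with probability $\lambda=1/\log^2p$. Call $j\in L_0$ *spoiled* if some test $i\in A_j$ with $w_i\ge2$ has more than half of its other $w_i-1$ items in $L_0$.

Given $j\in L_0$, a fixed test of size $w$ spoils $j$ with probability at most $2^{w-1}\lambda^{w/2}$. For small $\lambda$, we have $w2^{w-1}\lambda^{w/2}\le4\lambda$ for all $w\ge2$. The expected number of spoiled items is thus at most $4\lambda^2n$. This is $o(\lambda p)$, because $n=O(p\log p)$. Some choice of $L_0$ therefore has at least $\lambda\eta p/8$ unspoiled items.

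**Applying Lemma B.2.** Set
$$\ell=\Big\lfloor\frac{\eta kb}{32n^*}\Big\rfloor=\Theta\Big(\frac{\kappa}{\log\kappa}\Big).$$
Then $\ell=o(\lambda p)$ and $\ell\log p=o(b)$. Let $L$ consist of $\ell$ unspoiled items. Every test with $w_i\ge2$ that meets $L$ has at least $(w_i-1)/2$ items outside $L$. Harris's inequality, with $\epsilon=\frac12$ in the definition of $R$, gives
$$\mathbb P[R\text{ masks }L]\ge\exp\Big(-\sum_{j\in L}W_j(\pi')\Big)\ge e^{-b/2}.$$
By Lemma A.1, $\ell\beta_r=\kappa^{\eta/2-o(1)}\to\infty$. Lemma B.2 now gives $P_e(b)\to1$. ∎

## C Achievability Analysis for Random Noise

Choose a set $E$ of outcomes with $\pi_0:=Q_0(E)<Q_1(E)=:\pi_1$, and let $\delta=(\pi_1-\pi_0)/5$. A *block design* with parameters $(\Delta,m)$ has $\Delta$ blocks of $m$ tests. Each item joins one uniformly random test in each block, independently.

### C.1 The screening stage

**Lemma C.1.** *Let $\Delta\ge8\delta^{-2}\log p$ be an integer, and suppose that $\ell:=\lceil12b/(\delta\Delta)\rceil\le k$. Then there exist:*

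- *a design $\mathbf X_1$ with $O(k\Delta)$ tests;*
- *a family $\mathcal R$ containing all but an $e^{-3b}$ fraction of $\mathcal S$;*
- *for each $S\in\mathcal R$, sets $T_S\supseteq S$ and $L_S\subseteq T_S$ with $|T_S|\le k+\ell$ and $|L_S|\le\ell$.*

*These have the following property. For any second design $\mathbf X_2$, there is a polynomial-time decoder for the combined design such that, if $S\in\mathcal R$ and each $j\in L_S$ has at least $r$ private tests in $\mathbf X_2$ relative to $T_S$, then the error probability given $S$ is at most $2p^{-15}+\ell e^{-rC}$.*

*Proof.* **The design.** Take a block design with $m=\lceil6e^2k/\delta\rceil$. Call $j$ *$T$-crowded* if more than $\delta\Delta$ of its tests meet $T\setminus\{j\}$. Let $S\in\mathcal R$ if, for every $T\supseteq S$ with $|T\setminus S|\le\ell$, fewer than $\ell$ items are $T$-crowded.

Fix $S$, such a set $T$, and a set $L$ of $\ell$ items. Expose the placements of $T\setminus L$ first, and then those of $L$ one at a time. A placement of an item of $L$ is a *collision* if it enters a test that is already occupied. Each placement collides with conditional probability at most $3k/m\le\delta/(2e^2)$.

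In any test holding at least two exposed items, at least half of the placements from $L$ are collisions. So if all items of $L$ are $T$-crowded, at least $\delta\Delta\ell/2$ of their $\Delta\ell$ placements are collisions. By the bound $\mathbb P[\mathrm{Bin}(M,q)\ge a]\le(eMq/a)^a$, this has probability at most $e^{-\delta\Delta\ell/2}$.

There are at most $p^{3\ell}$ pairs $(T,L)$, and $\delta\Delta/4\ge3\log p$. Hence
$$\mathbb P[S\notin\mathcal R]\le e^{-\delta\Delta\ell/4}\le e^{-3b}.$$
Averaging over $S$ yields $\mathbf X_1$.

For $S\in\mathcal R$, let $T_S$ consist of $S$ and all $S$-crowded items. Let $L_S$ be the set of $T_S$-crowded items in $T_S$. The size bounds follow from the definition of $\mathcal R$.

**The decoder.** Let $V_j$ be the number of tests of $\mathbf X_1$ that contain $j$ and have outcome in $E$. Define
$$\widehat T=\{j:V_j\ge(\pi_0+3\delta)\Delta\},\qquad\widehat L=\{j\in\widehat T:j\text{ is }\widehat T\text{-crowded}\}.$$
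Declare the items of $\widehat T\setminus\widehat L$ defective, and the items outside $\widehat T$ non-defective. Decide each $j\in\widehat L$ by a likelihood ratio test on its private tests in $\mathbf X_2$ relative to $\widehat T$.

**The error probability.** By Hoeffding's inequality, every $V_j$ is within $\delta\Delta$ of its mean, except with probability $2p^{-15}$. The mean is $(\pi_0+5\delta)\Delta$ for a defective. It is at most $(\pi_0+\delta)\Delta$ for a non-defective that is not $S$-crowded.

On this event, $S\subseteq\widehat T\subseteq T_S$, and hence $\widehat L\subseteq L_S$. An item of $\widehat T\setminus\widehat L$ is not $S$-crowded, so it must be defective.

Each $j\in\widehat L$ has at least $r$ private tests relative to $\widehat T$, and these contain no other defective. Given $S$, their outcomes are independent of those of $\mathbf X_1$. Lemma A.1 and a union bound complete the proof. ∎

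Under any prior of deficiency at most $b$, we have $\mathbb P[S\notin\mathcal R]\le e^{-2b}\to0$.

### C.2 Regime I

Apply Lemma C.1 with $\Delta=\lceil\sqrt{b\log p}\,\rceil$. Then $\mathbf X_1$ has $o(kb)$ tests, and $\ell=o(b)=o(k)$.

Let $\mathbf X_2$ be a block design with
$$\Delta_2=\Big\lceil\frac{(1+\eta/2)b}{\log2}\Big\rceil,\qquad m_2=\Big\lceil\frac{k}{\log2}\Big\rceil.$$
It has $(1+\eta/2+o(1))n^*$ tests. Choose $\epsilon\in(0,\frac12)$ such that $(1+\eta/2)D(\epsilon\|\frac12)>(1+\eta/4)\log2$.

Fix $S\in\mathcal R$ and $j\in L_S$. The number of private tests of $j$ relative to $T_S$ is binomial, with $\Delta_2$ trials and success probability at least $(1-1/m_2)^{k+\ell}=\frac12-o(1)$. By the Chernoff bound, it is below $\epsilon\Delta_2$ with probability at most $e^{-(1+\eta/4)b}$.

Hence, for some fixed $\mathbf X_2$, the sets $S\in\mathcal R$ for which this happens to some $j\in L_S$ form at most an $\ell e^{-(1+\eta/4)b}$ fraction of $\mathcal S$. We conclude that
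$$P_e(b)\le e^{-2b}+\ell e^{-\eta b/4}+2p^{-15}+\ell e^{-\epsilon\Delta_2C}\to0.$$

### C.3 Regime II

Let $\kappa=kb/p$, and apply Lemma C.1 with $\Delta=\lceil p/k\rceil$. Then $\mathbf X_1$ has $O(p)=o(n^*)$ tests, and $\ell=O(\kappa)=o(k)$.

Let $\mathbf X_2$ test each item individually $r=\lceil(1+\eta/2)(\log\kappa)/C\rceil$ times. The total number of tests is $(1+\eta/2+o(1))n^*$, and
$$P_e(b)\le e^{-2b}+2p^{-15}+O(\kappa^{-\eta/2})\to0.\qquad∎$$

## D Converse Analysis for Adversarial Noise

**Lemma D.1.** *For all integers $d,z\ge1$, a $(d,z)$-disjunct design on $p$ items satisfies*
$$n\ge\min\Big\{zp,\ \frac{p(d+\sqrt z)^2}{p+d}\Big\}.$$

*Proof.* Let $\Phi_j=\sum_{i\in A_j}1/w_i$, so that $\sum_j\Phi_j\le n$. It suffices to show that $\Phi_j\ge\min\{z,(d+\sqrt z)^2/(p+d)\}$ for each $j$. This is immediate if $j$ has at least $z$ individual tests. So suppose that it has $z-y$ of them, where $1\le y\le z$.

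**The covering process.** Let $R_0$ be the set of non-individual tests in $A_j$, and let $P_0=[p]\setminus\{j\}$. We construct sets of tests $R_h$ and sets of items $P_h$ for $h=1,\dots,d$. Write $E_h(i)$ for the set of items of $P_h$ in test $i$, and define
$$\Psi_h=\sum_{i\in R_h}\frac1{1+|E_h(i)|}.$$
Then $\Phi_j=z-y+\Psi_0$.

At step $h$, choose $i_h\in R_{h-1}$ minimizing $|E_{h-1}(i)|$, and call this minimum $u_h$. Choose an item $j_h\in E_{h-1}(i_h)$ as specified below. Then set
$$R_h=R_{h-1}\setminus A_{j_h},\qquad P_h=P_{h-1}\setminus E_{h-1}(i_h).$$

The process is well defined. Disjunctness gives $|R_h|\ge y$ for every $h\le d$. Moreover, $E_h(i)$ is non-empty for all $i\in R_h$. This holds for $h=0$. For $h\ge1$, the set $E_{h-1}(i)$ has at least $u_h$ elements and omits $j_h$, so it is not contained in $E_{h-1}(i_h)$.

**The potential decreases.** Suppose that $j_h$ is uniform on $E_{h-1}(i_h)$. For $i\in R_{h-1}\setminus\{i_h\}$, let $v=|E_{h-1}(i)|$ and $a=|E_{h-1}(i)\cap E_{h-1}(i_h)|$. Since $u_h\le v$, the expected contribution of $i$ to $\Psi_h$ is
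$$\frac{1-a/u_h}{1+v-a}\le\frac1{1+v}.$$
The test $i_h$ is always removed. We can therefore choose $j_h$ so that $\Psi_h\le\Psi_{h-1}-1/(1+u_h)$.

**Wrapping up.** Since $|P_d|=p-1-\sum_hu_h$ and $|R_d|\ge y$, the Cauchy–Schwarz inequality gives
$$\Psi_0\ge\sum_{h=1}^d\frac1{1+u_h}+\frac{y}{p-\sum_hu_h}\ge\frac{(d+\sqrt y)^2}{p+d}.$$
Thus $\Phi_j\ge z-y+(d+\sqrt y)^2/(p+d)$. The right-hand side is concave in $y\in[0,z]$. It is at least $z$ at $y=0$, and equals $(d+\sqrt z)^2/(p+d)$ at $y=z$. ∎

Theorem 1.3 follows from Lemmas A.2 and D.1, together with the fact that testing each item $z$ times is $(k,z)$-disjunct. Since $k=o(p)$, we obtain
$$n_{\rm adv}\ge(1-o(1))\min\{zp,k^2\}.\tag{D.1}$$

We also include the short proof of the averaging bound. Choose an item $j$ and a set $T$ of $k-1$ other items uniformly at random. A test of size $w$ is private for $j$ relative to $T$ with probability at most
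$$\frac wp\,e^{-(k-1)(w-1)/p}\le\frac{e^{k/p}}{e(k-1)}.$$
By Lemma A.2, there are always at least $z$ such tests. Hence
$$n_{\rm adv}\ge(1-o(1))\,ezk.\tag{D.2}$$
Inequalities (D.1) and (D.2) give all the lower bounds in Theorem 1.4.

## E Achievability Analysis for Adversarial Noise

### E.1 Parts 1 and 3 of Theorem 1.4

We use the Kautz–Singleton design. Since $\sqrt p\le(1+o(1))k$, there is a prime $q\ge\max\{k+z,\sqrt p\}$ with $q\sim k+z$. Identify the items with distinct affine functions $f$ on $\mathbb F_q$, and fix a set $I\subseteq\mathbb F_q$ of size $k+z$. Test $(x,y)\in I\times\mathbb F_q$ contains $f$ if $f(x)=y$.

Each item is in $k+z$ tests, and two items share at most one test. The design is therefore $(k,z)$-disjunct, with $(1+o(1))(k+z)^2$ tests. Together with repeated individual testing, this proves part 1. For part 3, use the design with $\lceil z/\lambda\rceil$ in place of $z$ and repeat each test $\lambda$ times.

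### E.2 Part 2 of Theorem 1.4

**The design.** Fix a large power of two $K$. Let $q$ be the power of two in $[K^2k,2K^2k)$, and set
$$M=K^3,\qquad\nu=kM/q\in(K/2,K],\qquad r=\lceil\nu\rceil.$$
Let $H$ be an additive subgroup of $\mathbb F_q$ of size $M$, and let $V$ be a set of coset representatives.

Identify the items with distinct functions $f(x)=ux+v$, where $u\in\mathbb F_q$ and $v\in V$. There are $q^2/M\ge Kk^2\ge p$ such functions. The difference of two of them is either a bijection or a constant outside $H$. It therefore vanishes at most once, and lies in $H$ at most $M$ times.

There is one test for each triple $(x,G,\phi)$, where $x\in\mathbb F_q$, $G$ is a coset of $H$, and $\phi$ is a function from $G$ to $[r]$. This test contains $f$ if $f(x)\in G$ and $\phi(f(x))=1$. The number of tests is $n_1=q^2r^M/M$.

**Counting private tests.** Fix an item $f$ and a set $T$ of at most $k$ other items. Choose $q-k$ points $x$ at which $g(x)\ne f(x)$ for all $g\in T$. For each such point, let $a_x$ count the items $g\in T$ with $g(x)-f(x)\in H$. Then $\sum_xa_x\le kM$.

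At least $r^{M-1}(1-1/r)^{a_x}$ tests with first coordinate $x$ are private for $f$ relative to $T$. By Jensen's inequality, the total number of private tests is at least
$$z_1:=(q-k)\,r^{M-1}(1-1/r)^{kM/(q-k)}.$$
Consequently,
$$\frac{n_1}{z_1}=k\cdot\frac r\nu\cdot\frac q{q-k}\cdot\Big(1-\frac1r\Big)^{-\nu q/(q-k)}=\big(1+O(1/K)\big)\,ek.$$

**Repetition.** For fixed $K$, we have $z_1\le qr^M=O(k)=o(z)$. Repeating the design $\lceil z/z_1\rceil$ times gives a $(k,z)$-disjunct design with $(1+O(1/K)+o(1))\,ezk$ tests. Since $K$ is arbitrary and $z\sim2t$, part 2 follows. ∎

## F Proof of Theorem 1.5

**Converse.** Suppose that a design is not $(k-1,r)$-disjunct. Then two sets in $\mathcal S$ have noiseless outcomes differing in at most $r-1$ tests, so $P_e(b_{\max})\ge\beta_{r-1}$.

Taking $r=1$ and noting that $\beta_0=\frac12$ gives the converse in part 2. For part 1, take a constant $r$ with $rp\ge k^2$. If $P_e(b_{\max})\to0$, the design is eventually $(k-1,r)$-disjunct, and Lemma D.1 gives $n\ge(1-o(1))k^2$.

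**Achievability.** Apply Lemma C.1 with $b=b_{\max}$ and $\Delta=\lceil k/\log p\rceil$. Then $\mathbf X_1$ has $o(k^2)$ tests, and $\ell=O(\log^2p)$. Let $r=\lceil\log p\rceil$. Any $(k+\ell,r)$-disjunct design $\mathbf X_2$ now gives $P_e(b_{\max})\to0$.

In part 1, Appendix E.1 supplies such a design with $(1+o(1))k^2$ tests.

In part 2, let $k'=k+\ell+r$ and take a smallest $(k',1)$-disjunct design on $2p$ items. By [8], it has $O(k^2)\le p$ tests. We can therefore retain $p$ items that have no individual test in this design.

Suppose that a retained item had fewer than $r$ private tests relative to some set of at most $k+\ell$ other items. Each of those tests contains another item of the original design. Adding one such item per test would cover the retained item with at most $k'$ others, a contradiction. The retained items thus form a $(k+\ell,r)$-disjunct design. ∎

## References

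[1] J. Chen and J. Scarlett, "Exact thresholds for noisy non-adaptive group testing," *SODA*, 2025. arXiv:2401.04884.

[2] A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien, and O. Scheftelowitsch, "Noisy group testing via spatial coupling," arXiv:2402.02895.

[3] M. Aldridge, O. Johnson, and J. Scarlett, "Group testing: An information theory perspective," arXiv:1902.06002.

[4] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, "Optimal group testing," *COLT*, 2020.

[5] L. Hintze, L. Krieg, O. Scheftelowitsch, and H. Zhu, "Noisy linear group testing: Exact thresholds and efficient algorithms," arXiv:2411.03839.

[6] M. Aldridge, "Individual testing is optimal for nonadaptive group testing in the linear regime," *IEEE Trans. Inf. Theory*, 2019.

[7] W. H. Bay, J. Scarlett, and E. Price, "Optimal non-adaptive probabilistic group testing in general sparsity regimes," *Information and Inference*, 2022.

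[8] W. Kautz and R. Singleton, "Nonrandom binary superimposed codes," *IEEE Trans. Inf. Theory*, 1964.

[9] A. G. D'yachkov and V. V. Rykov, "Bounds on the length of disjunctive codes," *Problemy Peredachi Informatsii*, 1982.

[10] P. Erdős, P. Frankl, and Z. Füredi, "Families of finite sets in which no set is covered by the union of $r$ others," *Israel J. Math.*, 1985.

[11] C. Shangguan and G. Ge, "New bounds on the number of tests for disjunct matrices," *IEEE Trans. Inf. Theory*, 2016.

[12] X. Zhao, "New lower bounds for rows of $d$-disjunct matrices via recursive potentials," IACR ePrint 2026/1771.

[13] X. Huang and H. Liu, "The asymptotic Erdős–Frankl–Füredi cover-free conjecture," arXiv:2610.22021.

[14] Y. Hu and L. Zhang, "A proof of the strong Erdős–Frankl–Füredi cover-free conjecture," arXiv:2610.24442.

[15] A. G. D'yachkov, V. V. Rykov, and A. M. Rashad, "Superimposed distance codes," *Probl. Control Inf. Theory*, 1989.

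[16] M. Cheraghchi, "Noise-resilient group testing: Limitations and constructions," *FCT*, 2009.

[17] M. Cheraghchi, A. Hormati, A. Karbasi, and M. Vetterli, "Group testing with probabilistic tests: Theory, design and application," arXiv:1009.3186.

[18] A. De Bonis, L. Gąsieniec, and U. Vaccaro, "Optimal two-stage algorithms for group testing problems," *SIAM J. Comput.*, 2005.

[19] C. L. Chan, P. H. Che, S. Jaggi, and V. Saligrama, "Non-adaptive probabilistic group testing with noisy measurements: Near-optimal bounds with efficient algorithms," *Allerton*, 2011.

[20] J. Scarlett and O. Johnson, "Noisy non-adaptive group testing: A (near-)definite defectives approach," *IEEE Trans. Inf. Theory*, 2020.

[21] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.*, 1952.

[22] T. E. Harris, "A lower bound for the critical probability in a certain percolation process," *Proc. Cambridge Philos. Soc.*, 1960.
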